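\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\pp}{{\boldsymbol{p}}}
\newcommand{\qq}{{\boldsymbol{q}}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\qG}{{}_{\qq}\GG}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Dtil}{{\widetilde{D}}}
\newcommand{\Pitil}{{\widetilde{\Pi}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\isoto}{\overset{\sim}{\to}}
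\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}

\title[Galois cohomology and the law of inertia]
{Galois cohomology of real semisimple groups\\ and the law of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be an inner form of a connected compact semisimple group over $\R$.
A theorem of Borovoi and Timashev parametrizes $H^1(\R,\HH)$ by Kac labelings.
We give a short proof, modeled on the classification of Hermitian matrices:
Gauss elimination moves every cocycle into the torus, and Sylvester's law of
inertia tells the resulting classes apart.
As an example, we show that for a simply connected group of type $\EE_7$
the class of a cocycle is determined by the signature of one Hermitian matrix.
\end{abstract}

\maketitle

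\setcounter{section}{-1}

\section{Introduction}

Let $\HH$ be an inner form of a connected compact semisimple $\R$-group $\GG$.
For $\HH=\GG$, Borel and Serre \cite[Th\'eor\`eme 6.8]{BS} identified $H^1(\R,\HH)$
with the set of conjugacy classes of elements of square $1$ in $\GG(\R)$.
For adjoint groups these classes are listed by the diagrams of Kac \cite{Kac}.
Borovoi and Timashev \cite[Theorem 4.3]{BT1} treated all $\GG$ and all inner forms $\HH$.
They obtained an explicit bijection between $H^1(\R,\HH)$ and a set of orbits of
Kac $2$-labelings of the extended Dynkin diagram.
Later they extended it to outer forms \cite{BT2} and to reductive groups \cite{BT3}.
Here we reprove the theorem of \cite{BT1}, with the same bijection;
we do not consider these extensions.

The substance of the theorem lies in passing from cocycles to Weyl group orbits in a torus.
The papers \cite{BT1,BT2,BT3} take this step from a theorem of Borovoi \cite{Bo1}.
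Its proof \cite{Bo2} uses the Jordan decomposition, centralizers of semisimple elements,
the structure of real tori, and the conjugacy of maximal compact subgroups and of
maximal compact tori in twisted forms of the group.
A shorter route follows from the work of Adams and Ta\"\i bi \cite[Section 4]{AT},
who adapt the argument of Borel and Serre. It has two stages.
First the Cartan decomposition of $\GG(\C)$ turns cohomology classes into conjugacy
classes of $\GG(\R)$. Then one applies the theorems that every conjugacy class
meets a maximal torus, and meets it in a single orbit of the Weyl group.

We go to the torus in one stage, using neither the Cartan decomposition nor any of these
conjugacy theorems. After a translation, the cocycle condition reads $g=zg^*$ with $z$
central, and the equivalence of cocycles reads $g\sim hgh^*$.
So we treat $g$ as one treats a Hermitian matrix.
We diagonalize it by Gauss elimination.
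In each irreducible representation it has a signature, which is an invariant by
Sylvester's law, and for the diagonal representative \emph{this signature is the value of the
character}, up to a fixed scalar. Since characters separate Weyl group orbits, the classes are these orbits.
The structure theory needed is the big cell and the theorem of the highest weight,
both of which concern the complex group alone.
The proof also inverts the bijection (Corollary \ref{c:inverse}).

Several ingredients are borrowed.
The translation of cocycles is standard; see \cite[Section 2]{AT} and \cite[Lemma 4.2]{BT1}.
Lemma \ref{l:Lagrange} is Lagrange's reduction of a Hermitian form. It is also an explicit
version of the known device of reducing cocycles of a quadratic extension to a torus by means of
a Borel subgroup opposite to its conjugate; compare \cite[Chapter 6]{PR}.
Hermitian forms like those of Construction \ref{c:sgn} occur in
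\cite[Section 12]{ALTV} and, as polarizations, in \cite[Section 4]{DM}.
For orthogonal and unitary groups, computing $H^1$ by the law of inertia is classical.
The last step, from the torus to labelings, is the alcove argument of \cite[Section 3]{BT1},
which we repeat in condensed form.
What we have not seen elsewhere is the use of inertia in all representations to separate
the classes (Lemma \ref{l:Sylvester}), and the proof of the theorem that results.

Sections \ref{s:notation} and \ref{s:action} fix notation and state the textbook facts that we use.
Section \ref{s:roots} contains the two lemmas, and Section \ref{s:cohomology} deduces
Theorem \ref{t:main} from them. Section \ref{s:E7} is an example.

\section{Notation}\label{s:notation}

We fix a connected compact semisimple $\R$-group $\GG$ and a maximal torus $\TT\subset\GG$.
Their groups of real points are $G,T$, and their groups of complex points are $G_\C,T_\C$.
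The Weyl group is $W=N_G(T)/T$; it coincides with the Weyl group of the root system.
Let $X$ and $X^\vee$ be the character and cocharacter lattices of $T_\C$,
let $Q\subset X$ be the root lattice, and let $Q^\vee\subset X^\vee\subset P^\vee$ be the
coroot and coweight lattices.
Choose a set $\Pi$ of simple roots, with dual basis $(\omega_\alpha^\vee)_{\alpha\in\Pi}$ of $P^\vee$.
The positive and the negative root subgroups generate subgroups $U^+$ and $U^-$ of $G_\C$.

In $T_\C=\Hom(X,\C^\times)$, the subgroup $T$ is given by $|\lambda(s)|=1$ for all $\lambda\in X$.
Put $V=X^\vee\otimes\R\subset\Lie T_\C$ and $e(x)=\exp(2\pi\ii x)$, where $\ii^2=-1$.
Then $e$ induces a $W$-equivariant isomorphism $V/X^\vee\isoto T$.

A bar denotes the complex conjugation of $G_\C$ with fixed group $G$. We put
\[ g^*=\bar g^{-1}. \]
Thus $(gh)^*=h^*g^*$, and $g^*=g^{-1}$ for $g\in G$.
The differential of $*$ is an antilinear involution $Y\mapsto Y^*$ of $\gl=\Lie G_\C$.
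Every rational representation $\rho$ of $G_\C$ will be written in a basis in which $\rho(G)$ is unitary.
Then
\begin{equation}\label{e:adjoint}
\rho(g^*)=\rho(g)^*\qquad\text{(conjugate transpose)},
\end{equation}
because the antiholomorphic homomorphisms $g\mapsto\rho(\bar g)$ and $g\mapsto(\rho(g)^*)^{-1}$
agree on $G$, and so have the same differential.
In the same way $\lambda(s^*)=\overline{\lambda(s)}$ for $\lambda\in X$ and $s\in T_\C$.
Hence conjugation sends each root to its negative, and $*$ interchanges $U^+$ and $U^-$.

We use two standard facts about the complex group.
\begin{itemize}
\item[(a)] \emph{The product map $U^-\times T_\C\times U^+\to G_\C$ is injective, and its image
$\Omega$, the big cell, is Zariski open} \cite[Section 28.5]{Hum}.
\item[(b)] \emph{The characters of the irreducible representations of $G_\C$ separate the $W$-orbits in $T_\C$.}
\end{itemize}
We recall why (b) holds. By the theorem of the highest weight \cite[Section 31]{Hum}, for each dominant
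$\lambda\in X$ there is an irreducible character whose restriction to $T_\C$ is the sum of the
$W$-orbit of $\lambda$ plus a combination of orbit sums of smaller dominant weights.
By induction, these restrictions span all $W$-invariant regular functions on $T_\C$.
Given two orbits, take a regular function equal to $0$ on one and to $1$ on the other, and average it over $W$.

\section{The action of $X^\vee/Q^\vee$ on Kac labelings}\label{s:action}

The extended Dynkin diagram $\Dtil$ has one component for each simple factor of $\GG$.
The vertex set $\Pitil^{(k)}$ of the $k$-th component consists of the simple roots and the
lowest root of that factor. They satisfy $\sum_{\beta\in\Pitil^{(k)}}m_\beta\beta=0$,
where the $m_\beta$ are positive integers and $m_\beta=1$ for the lowest root.
Put $\Pitil=\bigcup_k\Pitil^{(k)}$.

For $x\in V$, set $x_\beta=\langle\beta,x\rangle$ if $\beta\in\Pi$, and
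$x_\beta=1+\langle\beta,x\rangle$ if $\beta\in\Pitil\smallsetminus\Pi$.
These coordinates identify $V$ with the set of real families $(x_\beta)$ such that
$\sum_{\beta\in\Pitil^{(k)}}m_\beta x_\beta=1$ for all $k$.
The closed alcove $\Delta\subset V$ is the set where all $x_\beta\ge0$.
We recall from \cite[Sections VI.2.1--VI.2.3]{Bou}:
\begin{itemize}
\item[(c)] \emph{Each orbit of $Q^\vee\rtimes W$ in $V$ contains exactly one point of $\Delta$.
Each coset of this normal subgroup of $P^\vee\rtimes W$ contains exactly one element preserving $\Delta$,
and that element permutes the coordinates $x_\beta$ by an automorphism of $\Dtil$.}
\end{itemize}
This defines the action of $P^\vee/Q^\vee$, and of its subgroup $F=X^\vee/Q^\vee$,
on $\Delta$ and on $\Dtil$.
Since $T/W=V/(X^\vee\rtimes W)$, dividing first by $Q^\vee\rtimes W$ shows that $e$ induces a bijection
\begin{equation}\label{e:alcove}
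\Delta/F\isoto T/W.
\end{equation}

\begin{definition}
The set $\sK_2$ of \emph{Kac $2$-labelings} consists of all
$\pp=(p_\beta)\in\Z_{\ge0}^{\Pitil}$ with $\sum_{\beta\in\Pitil^{(k)}}m_\beta p_\beta=2$ for all $k$.
For $\pp\in\sK_2$ we denote by
\[ x(\pp)=\tfrac12\sum_{\alpha\in\Pi}p_\alpha\omega_\alpha^\vee \]
the point of $\Delta$ with coordinates $p_\beta/2$.
\end{definition}

The group $F$ acts on $\sK_2$ through $\Dtil$, and the injection $\pp\mapsto x(\pp)$ is $F$-equivariant.

\section{Square roots of a central element}\label{s:roots}

Let $z\in T$ be central in $G_\C$, and put $T_2^z=\{a\in T\mid a^2=z\}$.

\begin{definition}
An element $g\in G_\C$ is \emph{$z$-Hermitian} if $g=zg^*$.
The elements $hgh^*$ with $h\in G_\C$ are \emph{congruent} to $g$.
\end{definition}

An element congruent to a $z$-Hermitian one is again $z$-Hermitian.
The $z$-Hermitian elements of $T$ are exactly those of $T_2^z$.

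\begin{lemma}[diagonalization]\label{l:Lagrange}
Every $z$-Hermitian element $g$ is congruent to an element of $T_2^z$.
\end{lemma}

\begin{proof}
The pairs $(h,h^*)$ are Zariski dense in $G_\C\times G_\C$.
Indeed, if a regular function $f$ vanishes on them, then the entire function $f(\exp Y_1,\exp Y_2)$
vanishes on the real subspace $\{(Y,Y^*)\}$, which spans $\gl\oplus\gl$ over $\C$.
So $f$ vanishes near the identity, and hence everywhere.
By (a), the condition $h_1gh_2\in\Omega$ defines a nonempty Zariski open set of pairs $(h_1,h_2)$.
Thus, replacing $g$ by some $hgh^*$, we may assume that
\[ g=v\,d\,u,\qquad v\in U^-,\quad d\in T_\C,\quad u\in U^+. \]
Then $g=zg^*=u^*(zd^*)v^*$ is a second such factorization.
By (a) we get $u=v^*$, so $g$ is congruent to $d$.
Define $s\in T_\C$ by $\lambda(s)=|\lambda(d)|^{-1/2}$ for $\lambda\in X$.
Then $sds^*$ lies in $T$, and being $z$-Hermitian it lies in $T_2^z$.
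\end{proof}

\begin{construction}\label{c:sgn}
Let $\rho$ be an irreducible representation of $G_\C$.
By Schur's lemma $\rho(z)$ is a scalar, of absolute value $1$; fix a square root $\ve_\rho$ of it.
If $g$ is $z$-Hermitian, then by \eqref{e:adjoint}
\[ \big(\ve_\rho^{-1}\rho(g)\big)^*=\ve_\rho\,\rho(z^{-1}g)=\ve_\rho^{-1}\rho(g). \]
Let $\sgn_\rho(g)$ be the signature of this Hermitian matrix, that is,
the number of its positive eigenvalues minus the number of its negative ones.
\end{construction}

\begin{lemma}[inertia]\label{l:Sylvester}
Congruent $z$-Hermitian elements have the same signatures.
For $a,a'\in T_2^z$ the following are equivalent:
\begin{itemize}
\item[(i)] $a$ and $a'$ are congruent;
\item[(ii)] $\sgn_\rho(a)=\sgn_\rho(a')$ for all irreducible $\rho$;
\item[(iii)] $a$ and $a'$ lie in one $W$-orbit.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\rho(hgh^*)=\rho(h)\rho(g)\rho(h)^*$, the first assertion is Sylvester's law of inertia.
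In particular, (i) implies (ii).
For $a\in T_2^z$ the matrix $\ve_\rho^{-1}\rho(a)$ has square $1$.
Its eigenvalues are $\pm1$, so its signature is its trace:
\begin{equation}\label{e:trace}
\sgn_\rho(a)=\ve_\rho^{-1}\tr\rho(a).
\end{equation}
Hence (ii) implies (iii), by (b).
Finally, (iii) implies (i), because $nan^{-1}=nan^*$ for $n\in N_G(T)$.
\end{proof}

\section{Galois cohomology of inner forms}\label{s:cohomology}

Fix $\qq\in\sK_2$, and put
\[ t=e(x(\qq))\in T,\qquad z=t^2. \]
We have $\alpha(t)=(-1)^{q_\alpha}$ for $\alpha\in\Pi$, so $z$ is central.
The inner form $\qG$ is the group $G_\C$ with the conjugation $\sigma(g)=t\bar gt^{-1}$.
Its cocycles are the elements $c\in G_\C$ with $c\,\sigma(c)=1$, and $H^1(\R,\qG)$ is the set of
cocycles modulo $c\sim hc\,\sigma(h)^{-1}$, where $h\in G_\C$.

\begin{notation}
Let $\Lambda\subset X$ be any set whose image generates $X/Q$.
We write $\sK_2^{(\qq)}$ for the set of $\pp\in\sK_2$ such that
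\begin{equation}\label{e:cong}
\sum_{\alpha\in\Pi}c_\alpha p_\alpha\equiv\sum_{\alpha\in\Pi}c_\alpha q_\alpha\pmod{\Z}
\end{equation}
for every $\lambda=\sum_{\alpha\in\Pi}c_\alpha\alpha$ in $\Lambda$.
The proof below shows that this set is independent of $\Lambda$.
\end{notation}

\begin{theorem}[Borovoi and Timashev]\label{t:main}
For every connected compact semisimple $\R$-group $\GG$ and every $\qq\in\sK_2$,
the set $\sK_2^{(\qq)}$ is stable under $F=X^\vee/Q^\vee$, and the map
\[ \pp\ \longmapsto\ e(x(\pp))\,t^{-1}
   =\exp\Big(\pi\ii\sum_{\alpha\in\Pi}(p_\alpha-q_\alpha)\,\omega_\alpha^\vee\Big) \]
induces a bijection
\[ \sK_2^{(\qq)}/F\isoto H^1(\R,\qG). \]
These cocycles are elements of $T$ of square $1$, and $\qq$ gives the neutral class.
\end{theorem}

\begin{proof}
For $c,h\in G_\C$ and $g=ct$ we have, since $\bar t=t$,
\[ g\bar g=c\,\sigma(c)\,z,\qquad hc\,\sigma(h)^{-1}\,t=hgh^*. \]
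So $c$ is a cocycle exactly when $g$ is $z$-Hermitian, and cohomology classes correspond to
congruence classes. By Lemmas \ref{l:Lagrange} and \ref{l:Sylvester}, the map $a\mapsto at^{-1}$
therefore induces a bijection
\begin{equation}\label{e:torus}
T_2^z/W\isoto H^1(\R,\qG).
\end{equation}

Now let $x\in\Delta$, and put $p_\beta=2x_\beta\in\R_{\ge0}$.
We have $e(x)^2=z$ if and only if $2x-2x(\qq)\in X^\vee$.
As $\Pi\cup\Lambda$ generates $X$, this means that
\[ \langle\lambda,\,2x-2x(\qq)\rangle=\sum_{\alpha\in\Pi}c_\alpha(p_\alpha-q_\alpha)\in\Z
   \quad\text{for all }\lambda=\sum_{\alpha\in\Pi}c_\alpha\alpha\in\Pi\cup\Lambda. \]
The conditions for $\lambda\in\Pi$ say that $p_\alpha\in\Z$ for all $\alpha\in\Pi$.
This is equivalent to $\pp\in\sK_2$, because $m_\beta=1$ at the lowest roots.
The conditions for $\lambda\in\Lambda$ are \eqref{e:cong}.
Thus $\pp\mapsto x(\pp)$ identifies $\sK_2^{(\qq)}$ with the full preimage of $T_2^z/W$ in $\Delta$.
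By \eqref{e:alcove}, this preimage is $F$-stable, and $\sK_2^{(\qq)}/F\isoto T_2^z/W$.
Composing with \eqref{e:torus} gives the stated bijection.
Finally, $(at^{-1})^2=1$ for $a\in T_2^z$, and $\qq$ is sent to $tt^{-1}=1$.
\end{proof}

The signatures give the labeling of an arbitrary cocycle, without first moving it into $T$.

\begin{corollary}\label{c:inverse}
The class of a cocycle $c$ of $\qG$ corresponds to the orbit of $\pp\in\sK_2^{(\qq)}$ if and only if
$\sgn_\rho(ct)=\ve_\rho^{-1}\tr\rho\big(e(x(\pp))\big)$ for all irreducible $\rho$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:Lagrange}, $ct$ is congruent to some $a\in T_2^z$.
Apply Lemma \ref{l:Sylvester} and \eqref{e:trace} to $a$ and $e(x(\pp))$.
\end{proof}

\section{Example: signatures for $\EE_7$}\label{s:E7}

Take $\GG$ simply connected of type $\EE_7$, so that $F$ is trivial.
As in \cite{BT1}, number the vertices of the long chain of $\Dtil$ by $1,2,3,4,5,6,0$,
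and attach the vertex $7$ to the vertex $4$.
Condition \eqref{e:cong} says that $p_1+p_3+p_7$ and $q_1+q_3+q_7$ have the same parity.
Let $\delta_j$ denote the family with $1$ at the vertex $j$ and $0$ elsewhere.

In the even case (the compact form and $\mathbf{EVI}$) we have $z=1$, and the labelings are
$2\delta_0$, $2\delta_1$, $\delta_6$, $\delta_2$.
Let $\rho$ be the representation of dimension $56$.
The first two labelings give the central elements, with traces $56$ and $-56$.
The coweight $\omega_6^\vee$ has eigenvalues $-1,0,1$ with multiplicities $12,32,12$,
so $\delta_6$ gives trace $8$.
The coweight $\omega_2^\vee$ has eigenvalues $-2,\dots,2$ with multiplicities $2,16,20,16,2$,
so $\delta_2$ gives trace $-8$.
The four classes are thus distinguished by the signature of $\rho(ct)$.

In the odd case ($\mathbf{EV}$ and $\mathbf{EVII}$) the labelings are $\delta_7$ and $\delta_0+\delta_1$.
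Take $\rho=\Ad$, of dimension $133$, and $\ve_\rho=1$.
The fixed subalgebras of the two involutions are $\mathfrak{sl}_8$ and $\mathfrak{e}_6\oplus\C$,
of dimensions $63$ and $79$.
So $\Ad(ct)$ has signature $-7$ on the first class and $25$ on the second.

\begin{thebibliography}{ALTV}

\bibitem[ALTV]{ALTV}
J.~Adams, M.~van Leeuwen, P.~Trapa, and D.\,A.~Vogan, Jr.,
\emph{Unitary representations of real reductive groups},
Ast\'erisque 417 (2020); arXiv:1212.2192.

\bibitem[AT]{AT}
J.~Adams and O.~Ta\"\i bi,
\emph{Galois and Cartan cohomology of real groups},
Duke Math. J. 167 (2018), 1057--1097; arXiv:1611.05956.

\bibitem[BS]{BS}
A.~Borel and J.-P.~Serre,
\emph{Th\'eor\`emes de finitude en cohomologie galoisienne},
Comment. Math. Helv. 39 (1964), 111--164.

\bibitem[Bo1]{Bo1}
M.~Borovoi,
\emph{Galois cohomology of real reductive groups, and real forms of simple Lie algebras},
Funct. Anal. Appl. 22 (1988), 135--136.

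\bibitem[Bo2]{Bo2}
M.~Borovoi,
\emph{Galois cohomology of reductive algebraic groups over the field of real numbers},
Commun. Math. 30 (2022), no.~3, 191--201; arXiv:1401.5913.

\bibitem[BT1]{BT1}
M.~Borovoi and D.\,A.~Timashev,
\emph{Galois cohomology of real semisimple groups}, arXiv:1506.06252.

\bibitem[BT2]{BT2}
M.~Borovoi and D.\,A.~Timashev,
\emph{Galois cohomology of real semisimple groups via Kac labelings},
Transform. Groups 26 (2021), 433--477; arXiv:2008.11763.

\bibitem[BT3]{BT3}
M.~Borovoi and D.\,A.~Timashev,
\emph{Galois cohomology and component group of a real reductive group}, arXiv:2110.13062.

\bibitem[Bou]{Bou}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[DM]{DM}
P.~Deligne and J.\,S.~Milne,
\emph{Tannakian categories}, in: Hodge Cycles, Motives, and Shimura Varieties,
Lecture Notes in Math. 900, Springer, 1982, 101--228.

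\bibitem[Hum]{Hum}
J.\,E.~Humphreys,
\emph{Linear Algebraic Groups}, Graduate Texts in Math. 21, Springer, 1975.

\bibitem[Kac]{Kac}
V.\,G.~Kac,
\emph{Automorphisms of finite order of semisimple Lie algebras},
Funct. Anal. Appl. 3 (1969), 252--254.

\bibitem[PR]{PR}
V.~Platonov and A.~Rapinchuk,
\emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\end{thebibliography}

\end{document}
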